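# Failure of the linear entropy–energy law in the non-Abelian lattice gauge field theory at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kolmogorov–Sinai entropy of classical SU(2) lattice gauge theory has been expected to grow linearly with the energy. We prove that this law fails at weak coupling. In the Gibbs state with Gauss's law at lattice temperature $T$, the sum of the positive Lyapunov exponents is at most $CN^3T^{1+\delta}$, where $\delta>0$ is an absolute constant. The bound is uniform in the lattice size $N\ge T^{-1/2}$. Hence the entropy produced per unit time and unit energy vanishes in the continuum limit.

## 1 Introduction

Müller and Trayanov [1] found numerically that the maximal Lyapunov exponent of the SU(2) lattice field is proportional to the energy per plaquette. Gong [2] computed the whole spectrum on small lattices. He conjectured that its shape is independent of the energy in large volume, which gives the entropy rate $\dot\sigma\approx g^2\varepsilon/9$ at energy density $\varepsilon$. Extensivity was examined further in [3].

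Nielsen, Rugh and Rugh [4] argued for a fourth-root law, and bounded the maximal exponent uniformly in energy and volume. A fourth-root law for the entropy was fitted in [5]. Fülöp and Biró [6] and Fülöp [7] estimated the entropy–energy relation from time-averaged eigenvalues of the stability matrix, on lattices with $N\le7$, adopting linear scaling. Recent studies of the leading growth rate include [8, 9]. I know of no earlier rigorous result that decides the linear law for the entropy.

This article proves that the entropy per site is $O(T^{1+\delta})$ while the energy per site is at least $3T$. This excludes both laws at weak coupling. The result concerns the true Lyapunov exponents, which in general differ from averaged instantaneous eigenvalues [5].

The entropy is a trace with terms of order $T^{1/2}$ and $T$. The first is removed because three lattice gluons cannot resonate, and the second because waves disperse. The main difficulty comes from soft and nearly collinear gluons. The argument adapts normal forms [10], the null structure of the Yang–Mills vertex [11], local smoothing [12], and reflection positivity as used in [13, 14].

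The article is organized as follows. Section 2 introduces the lattice theory and bounds the soft fields. Section 3 expresses the entropy through the stability matrix. Section 4 constructs the normal form, and Section 5 proves the theorem.

## 2 Lattice field theory

### 2.1 Lattice Yang–Mills equations

Let $\Lambda=(\mathbb Z/N\mathbb Z)^3$ with $N$ even. The links $U_j(x)$ are unit quaternions, the electric fields $E_j(x)$ are imaginary quaternions, and $\dot U_j=E_jU_j$. The Hamiltonian is
$$H=\tfrac12\sum_{x,j}|E_j(x)|^2+V,\qquad V=\sum_{x,\,i<j}\big(1-\operatorname{Re}U_{ij}(x)\big),$$
where $U_{ij}(x)=U_i(x)U_j(x+e_i)U_i(x+e_j)^{-1}U_j(x)^{-1}$. With lattice spacing $a$, we have $H=g^2aH_{\rm phys}/4$ and $T=g^2aT_{\rm phys}/4$.

Put $F_{ij}=\operatorname{Im}U_{ij}$, $F=(F_{23},F_{31},F_{12})$ and $\mathbf u=(E,F)$. Define
$$S_jf(x)=U_j(x)f(x+e_j)U_j(x)^{-1},\quad D_j=S_j-1,\quad d=(D_1,D_2,D_3),\quad \Delta=d^*d .$$
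Functions of $\Delta$ act componentwise on vector fields, and curl and div are formed with the $D_j$. The letter $D$ stands for any $D_j$ or $D_j^*$. We have $\dot S_j=\operatorname{ad}(E_j)S_j$ and $S_iS_j=\operatorname{Ad}(U_{ij})S_jS_i$. The equations of motion, Gauss's law and the Bianchi identity are
$$\dot E=-\operatorname{curl}^*F,\qquad \dot F\simeq\operatorname{curl}E,\qquad d^*E=0,\qquad \operatorname{div}F\simeq0. \tag{1}$$
Here $\simeq$ omits local terms at least quadratic in $E$ and $U_{ij}-1$.

### 2.2 Gibbs state

The state $\delta(d^*E)e^{-H/T}$ is defined as follows. The links have density proportional to $e^{-V/T}(\det\Delta)^{-1/2}$ with respect to Haar measure. Given the links, $E$ is centred Gaussian on $\ker d^*$ with covariance $T$.

Up to a constant, $(\det\Delta)^{-1/2}=\int e^{-\sum|d\phi|^2/2}d\phi$ for an adjoint scalar $\phi$. Average over one link whose endpoints have $|\phi|=r,r'$. The result is
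$$e^{-(r^2+r'^2)/2}\,\frac{\sinh rr'}{rr'}\le C(1+r^2)^{-1/2}(1+r'^2)^{-1/2}.$$
Each site meets six links, so $\int(\det\Delta)^{-1/2}dU\le C^{N^3}$. The state is therefore well defined. It is invariant, being the limit as $\beta\to\infty$ of the invariant measures $\exp(-H/T-\beta\sum|d^*E|^2)$. The local measure of $(U,\phi)$ is reflection positive in planes of sites.

**Lemma 1.** *For $T\le1$, $\ \mathbb P(|U_{ij}(x)-1|^2\ge2t)\le CT^{-9/2}e^{-t/2T}$.*

*Proof.* The chessboard estimate [13] bounds the probability of an event in a unit cube by the $N^3$-th root of the probability that all its reflections occur. Here the reflections force $V\ge tN^3/2$. Restricting all links to $|U-1|\le T^{1/2}$ and using $\Delta\le12$ bounds the partition function below by $(cT^{9/2})^{N^3}$. ∎

**Conventions.** From now on $T$ is small and $N\ge T^{-1/2}$. The letters $c,C$ denote positive absolute constants. For operators and fields put
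$$\|X\|_r=(N^{-3}\mathbb E\operatorname{tr}|X|^r)^{1/r},\qquad \|u\|^2=N^{-3}\mathbb E\sum_x|u(x)|^2 .$$
Fix a small $\epsilon>0$. Write $x\lesssim y$ if $x\le C_\epsilon T^{-C\epsilon}y+O(T^\infty)$. This absorbs logarithms.

All objects below have all moments bounded by powers of $1/T$. By Hölder's inequality, terms with all moments $O(T^\infty)$ stay so under multiplication, and we drop them. Modulo such terms, $X=O(y)$ means that the operator norm of $X$ (the pointwise size, for a field) is $\lesssim y$. *Range $L$* means that $X(x,x')=0$ for $|x-x'|>L$.

By Lemma 1 and the Gaussian tails of $E$, the maximum of $|E|+|U_{ij}-1|$ on any box of side at most $1/T$ is $O(T^{1/2})$.

### 2.3 Functions of the parallel transporter

Put $\mu=T^{1/3}$. A *bump at scale* $q\gtrsim\mu$ is $\varphi(\sqrt\Delta/q)$, with $\varphi$ even and in a bounded subset of $C_c^\infty$. Let $\sum_q\chi_q=1$ be a dyadic partition into bumps, $q=\mu,2\mu,\dots$, with $\chi_q$ supported in $q/2\le\sqrt\Delta\le2q$ for $q>\mu$. A tilde denotes a slightly wider bump, equal to 1 on the support of the original.

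Let $\omega=\mu w(\sqrt\Delta/\mu)$, where $w$ is smooth and even, $w(x)\ge\max(|x|,\frac12)$, and $w(x)=|x|$ for $|x|\ge1$. By interpolation, $\omega^{-1/2}D\omega^{-1/2}$ is a contraction.

Let $\partial$ be $d/dt$ or $[D,\cdot]$, and let $\mathbb D=\begin{pmatrix}0&d^*\\ d&0\end{pmatrix}$. Then $\partial\mathbb D=O(T^{1/2})$. A bump $f$ at scale $q$ is the upper corner of $\int\hat\varphi(t)e^{it\mathbb D/q}dt$. The exponential series shows that $f$ has range $\lesssim1/q$. Duhamel's formula and dyadic summation give
$$\partial f=O(T^{1/2}/q),\qquad\partial\omega=O(T^{1/2}).$$

The diamagnetic inequality [15] states that the kernel of $e^{-t\Delta}$ is dominated by the scalar heat kernel. So the diagonal of $1(\Delta\le q^2)$ is at most $Cq^3$, and
$$\|f\|_r\lesssim q^{3/r},\quad\|\partial f\|_r\lesssim T^{1/2}q^{3/r-1},\quad\|\omega^{-\alpha}\|_{3/\alpha}\lesssim1,\quad\|f\operatorname{ad}u\|_2\lesssim q^{3/2}\|u\|. \tag{2}$$
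The second bound uses $f=f\tilde f$. By Cauchy–Schwarz, the rows of $f$ have $\ell^1$ norm $\lesssim1$.

**Local gauge.** Given $o\in\Lambda$ and $\ell<N/10$, define $J_o:\ell^2(\mathbb Z^3)\to\ell^2(\Lambda)$ as follows. Restrict to $[-3\ell,3\ell]^3$, and transport the value at $x$ from $o$ to $o+x$ along the three axes in order. Each path has at most $C\ell$ links, and neighbouring paths enclose at most $C\ell$ plaquettes. Hence, inside the box,
$$S_jJ_o=J_o(1+A_j)S_j^0,\qquad\dot J_o=J_oA_0,\qquad A_0,A_j=O(T^{1/2}\ell). \tag{3}$$
The superscript 0 refers to the trivial connection. Likewise, the frames at $o$ and $o+e_j$ agree up to a constant rotation and a factor $1+O(T^{1/2}\ell)$.

### 2.4 Soft fields

**Lemma 2.** *We have $\|\omega^{-1}\mathbf u\|\lesssim T^{1/2}$. If $f$ is a bump at scale $\sigma$, then $f\mathbf u$ satisfies the four equations (1) with errors of norm $\lesssim T$, and*
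$$\|f\mathbf u\|\lesssim T^{1/2}\sigma^{3/2}+T^{7/10}. \tag{4}$$

*Proof.* For $E$, both norm bounds follow from its covariance and (2). For $F_{12}$, put
$$\Phi_0=\tfrac14(1+S_1^*)(1+S_2^*)F_{12},\qquad \Phi_{n+1}=\tfrac14(S_2^{L}+S_2^{-L})(S_1^{L}+S_1^{-L})\Phi_n,\quad L=2^n .$$
The field $\Phi_0(x)$ is the average of the four plaquettes at $x$. By induction, $\Phi_n(x)$ depends on links in $x+[-L,L]^2$ and is odd under both reflections of this square.

Thus $S_1^L\Phi_n(x)$ lives in a half-space, and its mirror image is $-S_1^{-L}\Phi_n(x)$. Reflection positivity makes the expected inner product of $S_1^L\Phi_n$ and $S_1^{-L}\Phi_n$ nonpositive. Averaging in direction 1 therefore reduces the squared norm by a factor of at least two. The same holds in direction 2, so $\|\Phi_n\|\lesssim2^{-n}T^{1/2}$.

Since $\omega^{-1}(1-S_j^{\pm L})$ has norm at most $L$, we get $\|\omega^{-1}(\Phi_n-\Phi_{n+1})\|\lesssim T^{1/2}$, and similarly for $F_{12}-\Phi_0$. Telescoping up to $2^n\approx1/\mu$ proves the first claim.

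The errors in the filtered equations are $O(T)$ terms and terms
$$(\partial f)\mathbf u=\big(\partial(f\omega)-f\partial\omega\big)\omega^{-1}\mathbf u .$$
These have norm $\lesssim T$.

It remains to prove (4) for $F$. The scales below $T^{1/5}$ contribute $\lesssim T^{7/10}$ by the first claim. For $q\ge T^{1/5}$ put $(E_q,F_q)=\chi_q\mathbf u$. Stationarity of $\langle F_q,\operatorname{curl}E_q\rangle$ gives
$$\|\operatorname{curl}^*F_q\|^2\lesssim q^2\|E_q\|^2+T^{1/2}\|E_q\|\|F_q\|+T^2 .$$
Also $\operatorname{curl}\operatorname{curl}^*+\operatorname{div}^*\operatorname{div}=\Delta+O(T^{1/2})$, and $q^2\ge T^{2/5}$. Hence $\|F_q\|\lesssim\|E_q\|+T/q$, which proves (4). ∎

A *vertex* is a finite sum, with constant matrix coefficients, of operators $S^\alpha\operatorname{ad}(u)S^\beta$. Here $u$ is a component of $\mathbf u$, and $S^\alpha,S^\beta$ are words in the $S_j^{\pm1}$. We use the exact identity
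$$\operatorname{ad}(\Delta y)=\Delta\operatorname{ad}(y)+\operatorname{ad}(y)\Delta-\sum_j\big(D_j\operatorname{ad}(y)D_j^*+D_j^*\operatorname{ad}(y)D_j\big). \tag{5}$$

**Lemma 3.** *Let $X$ be a vertex or $\partial\omega$, let $q\le p$, and let $f$ be a bump at scale $q$. Then*
$$\|\chi_qX\chi_p\|_2+\|\chi_pX\chi_q\|_2\lesssim T^{1/2}q^{5/4}p^{1/4+c},\qquad\|\partial f\|_2\lesssim T^{1/2}q^{1/2+c}.$$

*Proof.* Let $I=1(\sqrt\Delta\le2p)$ and $n\in\{0,1\}$. We first show
$$\|ID^nS^\alpha\operatorname{ad}(u)S^\beta I\|_2\lesssim T^{1/2}p^{\,n+3/2+1/10}. \tag{6}$$
Split $u=v+\Delta y$ with a low-pass bump at scale $\sigma=p^{1/10}$. Then $\|v\|\lesssim T^{1/2}\sigma$ by Lemma 2, and $y=O(T^{1/2}\sigma^{-2})$. The contribution of $v$ obeys (6) by the diamagnetic bound.

In (5), every term has a factor $D$ at one end. Commutators of $D$ with $\omega$ and with shifts are $O(T^{1/2})$, and $T^{1/2}\le p^{3/2}$. Thus $ID^nS^\alpha D=O(p^{n+1/2})$ and $DS^\beta I=O(p)$. Since $\|I\|_2\lesssim p^{3/2}$, the contribution of $y$ also obeys (6).

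The same operator placed between $\chi_q$ and $\chi_p$, in either order, has norm $\lesssim T^{1/2}p^nq^{3/2}$ by (2). The geometric mean with weights $\frac16,\frac56$ gives $T^{1/2}q^{5/4}p^{\,n+1/4+1/60}$. This settles vertices.

The operator $\partial\Delta$ is a sum of terms $DX$ and $XD$, with $X$ a vertex plus $O(T)$, so the case $n=1$ applies to it. In an eigenbasis of $\Delta$, the entries of $\partial g(\Delta)$ are those of $\partial\Delta$ times the divided differences of $g$. On a block whose larger scale is $p$, these are at most $C/p$ for $\omega$ and $C/\max(p,q)^2$ for $f$. For $f$ they vanish unless the smaller scale is at most $Cq$. Summation proves the remaining claims. ∎

## 3 Nonlinearity

### 3.1 Stability matrix

Write a variation as $\delta U=\xi U$. The Jacobi equation for the bi-invariant metric is
$$\dot\xi+\Gamma\xi=\xi',\qquad\dot\xi'+\Gamma\xi'=-K\xi,$$
where $\Gamma=-\frac12\operatorname{ad}E$ acts link by link and $K=\operatorname{Hess}V+\Gamma^*\Gamma$.

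With $y=\xi_i+S_i\xi_j$ and $y'=\xi_j+S_j\xi_i$, the second variation of one plaquette term is
$$\operatorname{Re}U_{ij}\,|y-y'|^2+F_{ij}\cdot\big(2y\times y'+[\xi_i,S_i\xi_j]-[\xi_j,S_j\xi_i]\big).$$
Since $[D_j,D_i^*]=S_i^*(\operatorname{Ad}U_{ij}-1)S_j$, it follows that
$$K=\Delta-dd^*+W+W_2 .$$
Here $W_2=O(T)$ has bounded range. The operator $W$ is a symmetric vertex in $F$, which reduces to $W_{ij}=-2\operatorname{ad}F_{ij}$ when all shifts are replaced by 1.

Use the symplectic coordinate $\psi=\omega^{1/2}\xi+i\omega^{-1/2}\xi'$. For a complex-linear operator $X$, write $\hat X\psi=X\bar\psi$. Set
$$\Xi=\Big(\tfrac d{dt}\omega^{1/2}-\omega^{1/2}\Gamma\Big)\omega^{-1/2},$$
$$\Sigma_L=-\omega^{-1/2}dd^*\omega^{-1/2},\qquad\Sigma_2=\omega^{-1/2}(W_2+\Delta-\omega^2)\omega^{-1/2}.$$
Differentiation gives $\dot\psi=\mathcal A\psi$, with
$$\mathcal A=-i\omega+\Omega+\hat B_1-i(\Sigma_L+\Sigma_2)\operatorname{Re},$$
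$$\Omega=\tfrac12(\Xi-\Xi^T)-\tfrac i2\omega^{-1/2}W\omega^{-1/2},\qquad B_1=\tfrac12\omega^{-1/2}\big(\dot\omega+[\Gamma,\omega]-iW\big)\omega^{-1/2}.$$
The symmetric part of the real-linear operator $\mathcal A$ is $\hat B$, where $B=B_1-\frac i2(\Sigma_L+\Sigma_2)$.

Both $\Omega$ and $B_1$ have the form $\omega^{-1/2}O(T^{1/2})\omega^{-1/2}$. For $\Omega$, use $\frac d{dt}\omega^{1/2}=\int_0^\infty e^{-r\sqrt\omega}\dot\omega e^{-r\sqrt\omega}dr$. Also $\|\Sigma_2\|_3\lesssim T^{2/3}$.

Let $\operatorname{Tr}$ be $N^{-3}\mathbb E$ of the real trace, and define the derivation
$$\mathcal DX=\dot X+[i\omega,X].$$
Stationarity gives $\operatorname{Tr}\mathcal DX=0$. We write $\mathcal DY=\dot Y+i\omega Y+iY\omega$ for the operator representing $\mathcal D\hat Y$.

### 3.2 Unstable subspace

Time-independent gauge transformations $\phi$ give the solutions
$$\gamma\phi=\omega^{1/2}d\phi+i\omega^{-1/2}G\phi,\qquad G=\dot d+\Gamma d,$$
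where $G$ is a vertex. They span an invariant real subspace $\mathcal G$, which is isotropic by Gauss's law. They are bounded in time, because energy shells are compact. So the Oseledets unstable space $E^u$ meets $\mathcal G$ trivially and is symplectically orthogonal to it.

Let $\Pi$ be the real-orthogonal projection onto $(E^u\oplus\mathcal G)\ominus\mathcal G$. Put $\langle X\rangle=\operatorname{Tr}(\hat X\Pi)$, so that $|\langle X\rangle|\le C\|X\|_1$. Let $h=\mathbb E\sum_i\max(\lambda_i,0)$, where the $\lambda_i$ are the Lyapunov exponents.

**Lemma 4.** *We have $h=N^3\langle B\rangle$. Furthermore,*
$$d^*\omega^{-1/2}\Pi=\Theta\Pi,\qquad d^*\tilde\chi_q\Pi=\Theta_q\Pi, \tag{7}$$
*where $\|\Theta_q\|_2\lesssim T^{1/2}q^{1/2}$ and*
$$\|\chi_qX\chi_p\|_2\lesssim T^{1/2}\min(q,p)^c\quad\text{for }X=\Theta,\ \Omega,\ B_1. \tag{8}$$
*Finally, with $\mathcal E=\mathcal A+i\omega-2\Pi_{\mathcal G}\hat B$,*
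$$\mathcal D\Pi=(1-\Pi)\mathcal E\Pi+\text{transpose},\qquad\|\hat B\Pi\|_3+\|\mathcal D\Pi\|_3\lesssim T^{1/2}. \tag{9}$$

*Proof.* The instantaneous rate of volume growth on $(E^u\oplus\mathcal G)/\mathcal G$ is $\operatorname{tr}(\hat B\Pi)$. This cocycle is measurably conjugate to the one on $E^u$. Birkhoff's theorem and recurrence give the formula for $h$.

The range of $\Pi$ is both orthogonal and symplectically orthogonal to $\mathcal G$, so $\gamma^*\Pi=0$. This gives (7) with
$$\Theta=\omega^{-1}\big([\omega,d^*]+iG^*\big)\omega^{-1/2},\qquad\Theta_q=\tilde\chi_q\omega^{1/2}\Theta+[d^*,\tilde\chi_q\omega^{1/2}]\omega^{-1/2}.$$
Lemma 3 gives (8) for $\Theta$. The other cases of (8), and the bound on $\Theta_q$, follow from (2).

For an invariant subspace $M$, we have $\dot\Pi_M=(1-\Pi_M)\mathcal A\Pi_M+\text{transpose}$. Subtracting the identities for $E^u\oplus\mathcal G$ and $\mathcal G$ gives the formula in (9). By (7), $\Sigma_L\Pi=-\omega^{-1/2}d\,\Theta\Pi$, and $\omega^{-1/2}d\,\Theta$ has the form $O(1)\omega^{-1/2}O(T^{1/2})\omega^{-1/2}$. The norm bounds now follow from $\|\omega^{-1/2}\|_6\lesssim1$. ∎

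### 3.3 Dispersion

Put $\kappa(k)=(e^{ik_j}-1)_j$ and $\omega_k=|\kappa(k)|$. Momentum integrals are over the torus with normalized measure.

**Lemma 5.** *If $X$ has range $1\le L'\le T^{-1/3}$, then $|\langle X\rangle|\lesssim T^{1/128}L'^{3/2}\|X\|_2$.*

*Proof.* We first show that, uniformly in $s$ and $\nu$,
$$\big|\{k:|\omega_k+\omega_{s-k}-\nu|\le\beta\}\big|\le C\beta^{1/8}\qquad(0<\beta\le1). \tag{10}$$
If $\omega_s\le\beta^{1/4}$, then $|\omega_k^2-\nu^2/4|\le C\beta^{1/4}$ on this set. So $e^{ik_1}$ lies within $C\beta^{1/8}$ of one of two roots.

Otherwise choose $j$ with $|e^{is_j}-1|\ge\beta^{1/4}/2$. On the set,
$$\big|\nu^4-2\nu^2(\omega_k^2+\omega_{s-k}^2)+(\omega_k^2-\omega_{s-k}^2)^2\big|\le C\beta .$$
This trigonometric polynomial has degree two in $k_j$, with top coefficient of modulus $|e^{is_j}-1|^2$. So $e^{ik_j}$ lies within $C\beta^{1/8}$ of one of four roots. This proves (10).

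Let $\frac12\hat Z$ be the antilinear part of $\Pi$. Then $\langle X\rangle=N^{-3}\operatorname{Re}\mathbb E\operatorname{tr}(X\bar Z)$, the operator $Z$ is bounded by a constant, and $\|\mathcal DZ\|_2\lesssim T^{1/2}$. Use local gauges of size $L=\lceil T^{-1/3}\rceil$ and put $Z_o=J_o^*ZJ_o$.

For a Lipschitz function $g$ and self-adjoint $M,M'$, the spectral theorem gives
$$\|g(M)J-Jg(M')\|_{HS}\le\operatorname{Lip}(g)\|MJ-JM'\|_{HS}.$$
By (3) and a boundary count, $\|\mathbb DJ_o-J_o\mathbb D^0\|_{HS}\lesssim L+T^{1/2}L^{5/2}$. Therefore $Z_o$ solves the free equation with frequency $\omega_k+\omega_{k'}$, up to a source whose squared Hilbert–Schmidt norm has mean $\lesssim L^3T^{1/3}$. The mean includes an average over $o$.

For a free solution and fixed $r\in\mathbb Z^3$,
$$\frac1{t_0}\int_0^{t_0}\sum_x|Z_o(x,x+r;t)|^2dt\le Ct_0^{-1/8}\|Z_o(0)\|_{HS}^2\le Ct_0^{-1/8}L^3 .$$
To see this, Fourier transform in $x$, majorize the time interval by a Fejér kernel, and apply Schur's test with (10).

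Duhamel's formula and stationarity now give, for $|r|\le L$,
$$N^{-3}\mathbb E\sum_x|Z(x,x+r)|^2\lesssim t_0^{-1/8}+t_0^2T^{1/3}.$$
Take $t_0=T^{-1/8}$ and apply Cauchy–Schwarz. ∎

## 4 Normal form

### 4.1 Symbols in local gauges

In this subsection, $T^{3/10}\le q\le p$, $p\ge T^{1/6}$, and $\ell=\lceil T^{-\epsilon}/(qp)\rceil<N/10$.

A symbol $m(k,k')$ maps the components of a field linearly to matrices in the spatial indices. With $s=k+k'$, it defines the operator $m[u]$ on $\mathbb Z^3$ with kernel
$$\iint e^{ikx+ik'y}\,m(k,k')\operatorname{ad}\hat u(s)\,dk\,dk'.$$
Put $[\![m]\!]^2=\sup_s\int|m(k,s-k)|^2dk$. By Plancherel, $\|m[u]\|_{HS}\le C[\![m]\!]\|u\|_{\ell^2}$.

All symbols below satisfy $|\nabla^nm|\le C_nT^{-C}(qp)^{-n}$. Their kernels are thus negligible beyond distance $\ell$ from the support of $u$. With $Q=[0,\ell)^3$, define
$$\operatorname{Op}(m)u=\ell^{-3}\sum_oJ_o\,m[1_QJ_o^*u]\,J_o^* .$$
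In particular, $\operatorname{Op}(1)u=\operatorname{ad}u$.

**Lemma 6.** *Put $e_m=T^{1/2}\ell[\![m]\!]\|u\|$. All errors below are measured in $\|\cdot\|_2$.*

1. *$\|\operatorname{Op}(m)u\|_2\lesssim[\![m]\!]\|u\|$.*
2. *Up to errors $\lesssim e_m$, the time derivative of $\operatorname{Op}(m)u$ is $\operatorname{Op}(m)\dot u$. With the same error, applying $S_j^{\pm1}$ on the left, on the right, or to $u$ multiplies $m$ by $e^{\pm ik_j}$, $e^{\mp ik'_j}$ or $e^{\pm is_j}$, respectively.*
3. *A bump at scale $q'\ge cq$, applied on either side, multiplies $m$ by its flat symbol, with error $\lesssim e_m/q'$.*
4. *For a bump $f$ at scale $q$, $\ \|f\operatorname{ad}u-\operatorname{Op}(f(k))u\|_2\lesssim T^{1/2}\ell q^{1/2}\|u\|$.*

*Proof.* Operators $X_o$ supported in the boxes satisfy $\|\sum_oX_o\|_{HS}^2\le C\ell^3\sum_o\|X_o\|_{HS}^2$. This gives (1), and together with equation (3) it gives part (2). For a shift of $u$, also move the shift of $1_Q$ onto the base point $o$. The constant rotation between the two frames commutes with $m[\cdot]$.

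For part (3), differentiate $e^{-it\mathbb D}\operatorname{Op}(e^{it\mathbb D^0}m)u$ in $t$ and use part (2). Then integrate against the Fourier transform of the bump. Only $|t|\le T^{-\epsilon/2}/q'$ matters.

For part (4), extend the connection $1+A$ of one box trivially to $\mathbb Z^3$, and mark its operators by a prime. By the range of $f$, it suffices to show
$$\|(f'-f^0)\delta_z\|_{\ell^2}\le Cq^{1/2}\|A\|_\infty .$$
Write $f=q^2g\mathsf R$, where $\mathsf R=(\Delta+q^2)^{-1}$ and $g$ is a bump. Duhamel's formula bounds $g'-g^0$ by $C\|A\|_\infty/q$, and $\|\mathsf R^0\delta_z\|_{\ell^2}\le Cq^{-1/2}$. It remains to treat
$$\mathsf R^0-\mathsf R'=\mathsf R'd'^*(d'-d^0)\mathsf R^0+\mathsf R'(d'-d^0)^*d^0\mathsf R^0 .$$
In the first term, $\mathsf R'd'^*$ has norm at most $1/q$. In the second, $\|d^0\mathsf R^0\delta_z\|_{\ell^1}\le C/q$, and the diamagnetic inequality gives $\|\mathsf R'\|_{\ell^1\to\ell^2}\le Cq^{-1/2}$. Both terms, applied to $\delta_z$, are at most $Cq^{-3/2}\|A\|_\infty$, as required. ∎

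### 4.2 Removal of the cubic vertex

**Proposition 7.** *Let $q\le p$. If $q<T^{3/10}$ or $p<T^{1/6}$, then $\|\chi_qB_1\chi_p\|_1\lesssim Tq^c$. Otherwise*
$$\chi_qB_1\chi_p=\mathcal DY+\tilde\chi_qd\,X+X'd^*\tilde\chi_p+R, \tag{11}$$
*where*
$$\|R\|_1\lesssim Tq^c,\quad\|Y\|_2+\|X\|_2\lesssim T^{1/2},\quad\|Y\|_{3/2}\lesssim T^{1/2}q^{1/2},\quad\|X'\|_2\lesssim T^{1/2}q/p .$$
*All four operators have range $\lesssim q^{-2}$, and $Y,X,X'=O(T^{1/2}q^{-C})$. For $f$ a bump or $\omega^{\pm1/2}$,*
$$\|R\|_2+\|d^*fY\|_2+\|Yfd\|_2\lesssim Tq^{-C}. \tag{12}$$

*Proof.* The direct bound $\|\chi_qB_1\chi_p\|_1\lesssim T^{1/2}q^{5/2}p^{-1/2}$ settles $q<T^{3/10}$. For the other blocks we keep the outer factors $\tilde\chi_q,\tilde\chi_p$. By (2), an error of size $e$ in $\|\cdot\|_2$ then costs $q^{3/2}e$ in $\|\cdot\|_1$.

*Step 1: the background may be taken soft.* We have
$$\chi_q\dot\omega\chi_p=\int_0^\infty e^{-r\omega}\chi_q\dot\Delta\chi_pe^{-r\omega}dr,\qquad\dot\Delta=\sum_j\big(D_j^*\operatorname{ad}E_j-\operatorname{ad}(E_j)D_j\big).$$
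Hence $(qp)^{1/2}\chi_qB_1\chi_p$ is a superposition, of bounded total mass, of operators $g\operatorname{ad}(u)g'$. Here $g$ is a bump supported where $\chi_q$ is, followed by $S^\alpha$ or $D/q$. The factor $g'$ has the mirror form at scale $p$. By Lemma 3, inserting $\tilde\chi_q$ and $\tilde\chi_p$ next to $\operatorname{ad}u$ costs $\lesssim Tq^{-1/2+c}$ in $\|\cdot\|_2$.

Let $\sigma=T^{-\epsilon}p$ and $\mathbf v=\varphi(\sqrt\Delta/\sigma)\mathbf u$, with $\varphi=1$ on $[-1,1]$. Let $v$ be the component of $\mathbf v$ corresponding to $u$. Then $y_n=\Delta^{-n}(u-v)=O(T^{1/2}\sigma^{-2n})$. For bumps $f,f'$ at scales $q,p$, identity (5) and Lemma 3 give
$$\|f\operatorname{ad}(y_n)f'\|_2\le Cp^2\|\tilde f\operatorname{ad}(y_{n+1})\tilde f'\|_2+r_n,\qquad r_n\lesssim T\sigma^{-2n-2}pq^{1/2+c}.$$
The term $r_n$ comes from $fD=fD\tilde f+f[\tilde f,D]$ and its mirror image. Iterating $\lceil1/\epsilon\rceil$ times shows that replacing $\mathbf u$ by $\mathbf v$ also costs $\lesssim Tq^{-1/2+c}$.

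After restoring $(qp)^{-1/2}$, these errors have trace norm $\lesssim Tq^c$. If $p<T^{1/6}$, then (2) and (4) bound what remains by $q^{5/2}p^{-1/2}T^{7/10}\le Tq^{1/5}$. This proves the first assertion.

*Step 2: the flat symbol.* Now $p\ge T^{1/6}$, so (4) gives $\|\mathbf v\|\lesssim T^{1/2}p^{6/5}$. Put
$$e_*=Tq^{-1}p^{-3/10},\qquad\text{so that}\quad q^{3/2}e_*\le Tq^{1/5}.$$
For any symbol with $[\![m]\!]\lesssim p^{-1/2}$, the error $e_m$ of Lemma 6 is $\lesssim e_*$. So is the contribution $[\![m]\!]T$ of the errors in Lemma 2.

Apply part (4) of Lemma 6, and then parts (2) and (3). Up to an error $\lesssim e_*$, the block becomes $\operatorname{Op}(b)\mathbf v$, where
$$b_{jl}(E,F)=\frac{\chi_q(k)\chi_p(k')}{\sqrt{\omega_k\omega_{k'}}}\left[\frac{i(k'-k)\cdot E}{2(\omega_k+\omega_{k'})}\,\delta_{jl}+iF_{jl}+O(p)\right]. \tag{13}$$
In particular, $[\![b]\!]\le Cqp^{-1/2}$.

*Step 3: collinear cancellation.* Put $n=\kappa(k)/\omega_k$, $n'=-\overline{\kappa(k')}/\omega_{k'}$ and $\theta=|n-n'|$. Since $\omega_s=|\omega_kn+\omega_{k'}n'|$,
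$$(\omega_k+\omega_{k'})^2-\omega_s^2=\omega_k\omega_{k'}\theta^2. \tag{14}$$
Moreover $\sum_j\operatorname{Re}(n'_j-n_j)=(\omega_k+\omega_{k'})/2$, so $\theta\ge cp$.

When $\theta$ is small, so is $p$, and then $n=ik/|k|+O(p)$ and $n'=ik'/|k'|+O(p)$. Thus the directions of $k$, $k'$ and $s$ agree to within $C\theta$. Integrating over the direction of $k$ gives
$$\sup_s\int_{\omega_k\le2q}\theta^{-2}dk\le Cq^3\log(C/p), \tag{15}$$
where the integral is restricted to the support of $b$.

Let $P(k)=1-\kappa\kappa^*/\omega_k^2$. Let $\mathbf P(s)$ be the projection onto the kernel of the flat constraints $(d^*E,\operatorname{div}F)$ when $\omega_s\ge p/10$, interpolated smoothly to the identity for $\omega_s\le p/20$. Define
$$b_0=P(k)\,b(\mathbf P(s)\,\cdot)\,P(k')^T .$$
We claim that
$$|b_0|\le C\theta(qp)^{-1/2}. \tag{16}$$
This is trivial unless $\theta$ is small, and then $\omega_s\ge p/10$ by (14). In that case all the projections are within $C\theta$ of the projection onto $s^\perp$. The vector $k'-k$ is within $Cp\theta$ of a multiple of $s$, so the first term in the bracket of (13) is at most $C\theta$. The second is the triple product of three vectors within $C\theta$ of $s^\perp$, so it too is at most $C\theta$. The last is at most $Cp\le C\theta$.

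By construction,
$$b-b_0=\kappa(k)b_1+b_2\kappa(k')^T+b_3\circ(\text{flat constraints}),$$
with $[\![b_1]\!]\le Cp^{-1/2}$ and $[\![b_2]\!]+[\![b_3]\!]\le Cqp^{-3/2}$. By Lemmas 2 and 6, the last term contributes $\lesssim e_*$. Up to the same error, the first two give the middle terms of (11), with
$$X=(\operatorname{Op}(b_1)\mathbf v)\tilde\chi_p,\qquad X'=\tilde\chi_q\operatorname{Op}(b_2)\mathbf v .$$

*Step 4: the homological equation.* Let $\mathcal C(s)$ be the flat symbol of $(E,F)\mapsto(-\operatorname{curl}^*F,\operatorname{curl}E)$. It is skew-Hermitian with eigenvalues $0,\pm i\omega_s$. With $\varpi=\omega_k+\omega_{k'}$, set
$$m=b_0\circ(i\varpi+\mathcal C)^{-1},\qquad(i\varpi+\mathcal C)^{-1}=\frac1{i\varpi}+\frac{\mathcal C+i\mathcal C^2/\varpi}{\omega_k\omega_{k'}\theta^2}.$$
The inverse has norm at most $C/(q\theta^2)$. Each derivative costs at most $C/(q\theta)\le C/(qp)$. By (15) and (16), $[\![m]\!]\lesssim p^{-1/2}$.

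Define $Y=\tilde\chi_q(\operatorname{Op}(m)\mathbf v)\tilde\chi_p$. Lemmas 2 and 6 show that $\mathcal DY$ equals $\tilde\chi_q(\operatorname{Op}(b_0)\mathbf v)\tilde\chi_p$, up to an inner error $\lesssim e_*$ and the derivatives of the two outer bumps. By (2), the latter have trace norm $\lesssim Tq^{1/2}$. This proves (11) and the bounds on $R$.

The norm bounds on $Y,X,X'$ follow from Lemma 6(1) and (2). Their ranges and operator norms follow from their kernels, and the range of $R$ then follows from (11). Finally, $\kappa(k)^*m=0$ and $m\,\overline{\kappa(k')}=0$, so Lemma 6 gives the rest of (12). ∎

## 5 Spectrum of Kolmogorov–Sinai entropy

**Theorem.** *There are absolute constants $\delta,T_0,C>0$ such that, for $0<T\le T_0$ and every even $N\ge T^{-1/2}$, the Gibbs state with Gauss's law satisfies*
$$h^{KS}\le\mathbb E\sum_i\max(\lambda_i,0)\le CN^3T^{1+\delta}.$$

*Proof.* The first inequality is Ruelle's inequality [16], applied on the compact energy shells: entropy is at most the mean sum of the positive exponents. By Lemma 4, it remains to bound $\langle B\rangle$.

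Set $\eta=T^{\delta_2}$ and $\rho=T^{\delta_1}$, choosing first $\delta_2>0$ small and then $\delta_1>0$ much smaller. Call a quantity *small* if it is $\lesssim T^{1+\delta'}$ for some $\delta'>0$ depending only on $\delta_1,\delta_2$.

*Products.* Call $X$ *regular* if $\|X\|_2\lesssim T^{1/2}\rho^{-C}$ and $X=X^\flat+X^\sharp$, where

- $X^\flat=O(T^{1/2}\eta^{-C})$ has range $\lesssim\eta^{-C}$;
- $\|X^\sharp\|_2\lesssim T^{1/2}\rho^{-C}\eta^c$.

For regular $X_1,X_2$, Lemma 5 and Hölder's inequality give
$$|\langle X_1X_2\rangle|\lesssim T^{1+1/128}\eta^{-C}+T\rho^{-C}\eta^c,$$
which is small.

The operators $\Theta$, $\Omega$, $T^{1/2}\omega^{-1/2}$, $T^{-1/2}\omega^{-1/2}W_2$, and $\Theta_q$ for $q\ge\rho$ are regular. Indeed, take $X^\flat=\sum_{q',p'\ge\eta}\chi_{q'}X\chi_{p'}$ and use (2) and (8). Between these cutoffs, every function of $\Delta$, differentiated or not, may be replaced by a sum of bumps at scales at least $c\eta$. This gives the range.

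*Second-order terms.* By (7), $\langle i\Sigma_L\rangle=-\langle i\Theta^*\bar\Theta\rangle$, which is small. The $W_2$ part of $\Sigma_2$ is a product of regular operators. Its other part has trace norm $\lesssim\mu^4=T^{4/3}$. Thus only $\langle B_1\rangle$ remains. Since $B_1^T=B_1$, the blocks with $q>p$ are obtained by transposition.

*Soft blocks.* Let $q\le p$ and $q<\rho$. When (11) applies, (9) gives
$$|\langle\mathcal DY\rangle|=|\operatorname{Tr}(\hat Y\mathcal D\Pi)|\lesssim\|Y\|_{3/2}\|\mathcal D\Pi\|_3\lesssim Tq^{1/2}.$$
By (7), the two middle terms of (11) contribute
$$\langle\Theta_q^*X\rangle+\langle X'\bar\Theta_p\rangle, \tag{17}$$
whose modulus is $\lesssim Tq^{1/2}$. With Proposition 7, all soft blocks together contribute $\lesssim T\rho^c$, which is small.

*Hard blocks.* For $q,p\ge\rho$, the terms (17) are products of regular operators, and $\langle R\rangle$ is small by Lemma 5 and (12). Now let $Y$ be the sum of the operators $Y$ over all hard blocks, symmetrized on the diagonal blocks. Then $Y^T=Y$, $\|Y\|_2\lesssim T^{1/2}$, and $Y=O(T^{1/2}\rho^{-C})$ is regular. By (9),
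$$\langle\mathcal DY\rangle=-2\operatorname{Tr}(\hat Y\mathcal E\Pi)+2\operatorname{Tr}(\hat Y\Pi\hat B\Pi). \tag{18}$$
We show that every contribution to (18) is small.

(a) The term $\Omega$ gives $\langle Y\bar\Omega\rangle$, a product of regular operators. The terms containing $\Sigma_2$ are $\lesssim T^{7/6}$. The terms containing $\Sigma_L$, apart from the one in (b), are $\lesssim T^{3/2}\rho^{-C}$ by (7) and (12).

(b) Consider $\operatorname{Tr}(\hat Y\Pi_{\mathcal G}\hat B\Pi)$. For $\phi$ in the spectral subspace $\Delta>T^{1/3}$, the bound $\omega\ge\mu/2$ gives $\|\gamma\phi\|_{\ell^2}\ge cT^{1/3}\|\phi\|_{\ell^2}$. The image of this subspace has codimension at most $CT^{1/2}N^3$ in $\mathcal G$. By (12), $\|\hat Y\gamma\|_2\lesssim T\rho^{-C}$. Therefore
$$\|\hat Y\Pi_{\mathcal G}\|_2\lesssim(T^{2/3}+T^{3/4})\rho^{-C}.$$
With (9), this term is $\lesssim T^{7/6}\rho^{-C}$.

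(c) There remain $\operatorname{Tr}(\hat Y\hat B_1\Pi)$ and $\operatorname{Tr}(\hat Y\Pi\hat B_1\Pi)$. In both, we may replace $B_1$ by $\mathcal DY$. Indeed, the soft blocks cost $\lesssim T\rho^c$ by (8), and the remainders $R$ cost $\lesssim T^{3/2}\rho^{-C}$. Each middle term of (11) has a factor $\tilde\chi d$ or $d^*\tilde\chi$ adjacent to $\hat Y$ or $\Pi$. It therefore costs $\lesssim T^{3/2}\rho^{-C}$, by (7) or (12).

Finally, symmetry and $\operatorname{Tr}\mathcal D(\cdot)=0$ give
$$\operatorname{Tr}\big(\hat Y(\mathcal D\hat Y)\Pi\big)=-\tfrac12\operatorname{Tr}(\hat Y^2\mathcal D\Pi),\qquad\operatorname{Tr}\big(\hat Y\Pi(\mathcal D\hat Y)\Pi\big)=-\operatorname{Tr}(\hat Y\Pi\hat Y\mathcal D\Pi).$$
Both are $\lesssim T^{3/2}\rho^{-C}$.

Thus $\langle B\rangle$ is small. Choosing $\epsilon$ sufficiently small completes the proof. ∎

**Corollary.** *Under the same assumptions, and taking $\delta\le1$:*

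1. *$h^{KS}/\mathbb EH\le CT^\delta$.*
2. *For $b>0$, the expected number of exponents exceeding $bT$ is at most $Cb^{-1}T^\delta N^3$.*
3. *Outside a set of initial data of probability $CT^{\delta/2}$, we have $\sum_i\max(\lambda_i,0)\le T^{\delta/2}H$.*

*Proof.* The kinetic energy is $T/2$ times a chi-square variable with at least $6N^3$ degrees of freedom. Hence $\mathbb EH\ge3TN^3$ and $\mathbb P(H<2TN^3)\le CN^{-3}$. Apply the theorem and Markov's inequality. ∎

In physical units, part (1) reads
$$\frac{\dot\sigma}{g^2\varepsilon}\le C\,(g^2aT_{\rm phys})^\delta .$$
The ratio conjectured in [2] to be about $1/9$ therefore tends to zero as $a\to0$. This holds both at fixed physical volume, where $NT$ is constant, and after taking $N\to\infty$.

The normalized entropy considered in [2, 7] is $S=h^{KS}/(\lambda_{\max}N^3)$. If $\lambda_{\max}\ge cT$, as both proposed laws for the maximal exponent imply, then $S\le CT^\delta$.

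## 6 Summary

The Kolmogorov–Sinai entropy density of the thermal SU(2) lattice field vanishes faster than the energy density, by a power of $g^2aT_{\rm phys}$, uniformly in large volumes. Only a vanishing fraction of the Lyapunov exponents can be of order $g^2T_{\rm phys}$. The linear and fourth-root entropy laws fitted on small lattices therefore cannot persist at weak coupling.

The exponent $\delta$ produced by the proof is small and has not been optimized. The theorem gives no lower bound on the entropy, and it does not determine the maximal exponent.
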